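# Nonlinear Couplings of R-modes without Truncation: Exact Coefficients and the Lowest Parametric Instability Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unstable r-mode of a neutron star begins to lose energy nonlinearly when it crosses its lowest parametric instability threshold $c_{\rm th}$. This threshold has been computed for inertial modes with $n\le30$ and extrapolated statistically to higher $n$. We treat the whole spectrum of a slowly rotating incompressible star analytically. We obtain an algebraic formula for the resonant coupling of the r-mode to daughters of any degree, which reproduces the published value $0.191$ for the lowest threshold triplet. We prove that $c_{\rm th}\le C\nu^{2/5}$ at small dimensionless viscosity $\nu$, so the floor of $1.6\times10^{-5}$ found for $n\le30$ is an effect of truncation. When the mode frequencies carry small independent shifts, we derive the limiting distribution of $c_{\rm th}$, whose median is about $2.66\,\nu^{1/2}$. For this star the law replaces the earlier estimate $c_{\rm th}\propto\nu^{4/7}$, which is excluded even when the shifts are fully correlated.

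---

Gravitational radiation drives the r-modes of a rotating neutron star unstable [1]. The resulting torque, heating and gravitational wave signal all depend on the amplitude at which the growth stops. That amplitude is thought to be set by energy transfer to short-wavelength inertial modes, a process too slow and too fine-grained for hydrodynamical codes to follow.

Schenk et al. [2] and Arras et al. [3] formulated the transfer as a problem of coupled oscillators. Brink, Teukolsky and Wasserman [4–6] computed the couplings of an incompressible star for all modes with $n\le30$. They found the two lowest thresholds at amplitudes $1.6\times10^{-5}$ and $1.2\times10^{-4}$, and saw exponential growth end once these were crossed.

Bondarescu and Wasserman [7] argued that the relevant daughters have $n\sim100$, beyond the computed range. They balanced detuning against damping, as had been done for other stars [8], assigning a common undetermined coupling $\kappa_D$ to all $\sim n^4$ daughter pairs. For damping proportional to $\nu n^3$ this gave a threshold proportional to $\nu^{4/7}/\kappa_D$.

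Here we remove both the truncation and the undetermined coupling. Only $\sim n^3$ of the pairs turn out to be strongly coupled, in line with the approximate conservation rules that Arras et al. found by WKB methods. Balancing a detuning $n^{-3}$ against a damping $\nu n^3$ then suggests a threshold of order $\nu^{1/2}$. The exact couplings allow us to prove this in a precise statistical sense and to calculate the coefficient.

We use the model of [4,5]: a uniform density star of mass $M_*$ and radius $R_*$, treated to lowest order in its angular velocity $\Omega$. Lengths are in units of $R_*$ and times in units of $1/2\Omega$. The daughters are damped by a kinematic shear viscosity $\nu$, measured in these units. We write $\int$ and $\oint$ for volume and surface integrals, $\mu=\cos\theta$ and $s=\sin\theta$. The letter $C$ denotes constants independent of viscosity, amplitude and mode numbers.

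A mode with displacement $\boldsymbol\xi e^{iwt}$ obeys
$$
w^2\boldsymbol\xi-iw\,\hat{\mathbf z}\times\boldsymbol\xi=\nabla U,\qquad \nabla\cdot\boldsymbol\xi=0,\qquad \mathbf r\cdot\boldsymbol\xi\big|_{r=1}=0. \tag{1}
$$
In Bryan's solution [9], $U$ is a polynomial of degree $n$, proportional on the surface to $P_n^m(\mu)e^{im\phi}$. The frequencies $w$ are the zeros of $P_+$ in $(-1,1)$, where $P_\pm=(\partial_\theta\pm m/s)P_n^m$. The r-mode has $(n,m,w)=(3,2,1/3)$. Unit amplitude corresponds to energy $M_*R_*^2\Omega^2$, which by Eqs. (26)–(28) of [5] means
$$
w^2\!\int|\boldsymbol\xi|^2=\frac\pi3,\qquad U\big|_{r=1}=\sqrt{\frac{\pi(1-w^2)}{3n(n+1)}}\;Y_n^m . \tag{2}
$$

Let modes $A$ and $B$ couple to the r-mode and have negative frequencies $x$ and $y$. We call them a *pair* if $\delta_0=x+y+1/3$ satisfies $|\delta_0|\le1/50$, which is ten times the cutoff used in [4]. A pair with coupling $\kappa$, damping rates $\gamma_A,\gamma_B$ and detuning $\delta$ is unstable when the r-mode amplitude exceeds $c_{AB}$, where [4]
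$$
c_{AB}^2=\frac{\gamma_A\gamma_B}{\sigma^2}\left[1+\frac{\delta^2}{(\gamma_A+\gamma_B)^2}\right],\qquad \sigma=2|\kappa|\sqrt{xy}. \tag{3}
$$
We define $c_{\rm th}$ as the infimum of $c_{AB}$ over pairs of all degrees.

Our first result gives the ingredients of (3) exactly. Three modes can couple only if their degrees have an even sum and each is at most the sum of the other two minus 2. The damping rate is
$$
\gamma=\frac{\nu(2n+1)}3\left[(n+3)(n-2)-\frac{m^2-2mw}{1-w^2}\right]. \tag{4}
$$
A triangular rule was found empirically in [5], where (4) was also proposed as a fit. We prove both.

The selection rules allow us to label a pair by
$$
(n_A,m_A)=(N,-M-1),\qquad (n_B,m_B)=(N-1,M-1).
$$
Put $L=N+M$, $D=N-M$, $Z=DL(L^2-1)$ and $t_\pm=x\pm y$. Then $\kappa=\hat\kappa+O(|\delta_0|/xy)$ uniformly in $N$, where the resonant coupling is
$$
|\hat\kappa|=\frac{\sqrt{105}}{8N}\sqrt{\frac{(1-x^2)(1-y^2)}{(N^2-1)(4N^2-1)Z}}\;|X|, \tag{5}
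$$
$$
\begin{aligned}
X&=\frac{(1+x)E_1}{t_-^2}-\frac{(L+\frac12)E_1+E_3}{t_-}+\frac{E_2}{t_+^2}-\frac{\frac12E_2+E_4}{t_+},\\
E_1&=D\,[(L-Nx)^2-1]-(M^2-1)L,\\
E_2&=D\,[L^2-(Nx-1)^2]+(M^2-1)L,\\
E_3&=D(L-1)\,[(Nx-1)(L+M-Nx)-2LM],\\
E_4&=DN(L-1)(Nx-1).
\end{aligned} \tag{6}
$$
The lowest threshold pair of [4] has $N=14$, $M=-2$, $x=-0.113349$ and $y=-0.219985$. Substitution gives $(E_1,\dots,E_4)=(2901.7,\,2232.9,\,3172.6,\,-6374.1)$ and $X=-1.3931\times10^5$. Hence $|\hat\kappa|=0.1908$, in agreement with the value $0.191$ obtained there by direct integration.

Our second result concerns the model exactly as it stands, with $\delta=\delta_0$. For all sufficiently small $\nu$,
$$
c_{\rm th}\le C\nu^{2/5}. \tag{7}
$$

A sharp law must also deal with accidental resonances. In a real star these are moved by rotational, relativistic and structural corrections far larger than $c_{\rm th}$, so we follow [7] in treating the detunings statistically. We use the resonant coupling $\hat\kappa$ and set $\delta=\delta_0+\epsilon_{AB}$. Each shift $\epsilon_{AB}$ has the same fixed continuous probability density $f$, supported in $|\epsilon|\le\eta\le1/100$.

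Our third result is that, *however the shifts are correlated*, the number $\mathcal N$ of pairs unstable at amplitude $c=a\sqrt\nu$ satisfies
$$
\lim_{\nu\to0}\langle\mathcal N\rangle=\Lambda a^2,\qquad
\Lambda=\frac{35\pi}{256}\int d\epsilon\,f(\epsilon)\,\Big[w^2(1-w)^3(5-w)\Big]_{w=-\frac16-\frac\epsilon2}. \tag{8}
$$
For small $\eta$, $\Lambda\simeq0.0979$. If moreover $\epsilon_{AB}=\epsilon_A+\epsilon_B$, with independent, identically distributed mode shifts of bounded density, then
$$
\lim_{\nu\to0}{\rm Prob}\big(c_{\rm th}>a\sqrt\nu\big)=e^{-\Lambda a^2}. \tag{9}
$$
At the opposite extreme, where all pairs share a single offset $\epsilon$, we have for almost every $|\epsilon|<\eta$ and all sufficiently small $\nu$
$$
\frac{\nu^{1/2}}{\ln(1/\nu)}\le c_{\rm th}\le C\nu^{2/5}. \tag{10}
$$

The derivation of the exact formulas rests on orthogonal polynomials in the ball. Let $V_d$ be the space of polynomials of degree $d$ that are orthogonal to all those of lower degree. It is the polynomial eigenspace of $\mathcal D=\nabla^2-(\mathbf r\cdot\nabla)^2-3\,\mathbf r\cdot\nabla$ with eigenvalue $-d(d+3)$. It has a basis $R_d^l(r)Y_l^m$, $l=d,d-2,\dots$, with $R_d^l(1)=1$ and $\int_0^1(R_d^l)^2r^2dr=1/(2d+3)$ [10]. Colin de Verdière and Vidal [11] used this operator to study the linear inertial spectrum.

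For $q\in V_d$ and a unit vector $\mathbf k$,
$$
\oint|q|^2=(2d+3)\int|q|^2,\qquad \int q\,P'_{d+1}(\mathbf k\cdot\mathbf r)=\frac{4\pi\,q(\mathbf k)}{2d+3}. \tag{11}
$$
The second identity holds because $P'_{d+1}(\mathbf k\cdot\mathbf r)$ lies in $V_d$, by Gegenbauer's equation, and equals $\sum_l(2l+1)P_l$ on the surface.

Let $\ell$ be a linear function, $\Pi$ the projection onto $V_{d+1}$, and $\nabla_S$ the angular gradient. On the surface,
$$
2\partial_rq=[d(d+3)+\nabla_S^2]\,q,\qquad (2d+3)\,\Pi(\ell q)=(d+3)\,\ell q-\nabla\ell\cdot\nabla_Sq . \tag{12}
$$
The first relation is the eigenvalue equation at $r=1$. For the second, split $\ell q$ into its parts in $V_{d\pm1}$ and use $[\mathcal D,\ell]q=2\nabla\ell\cdot\nabla_Sq-4\ell q$ at $r=1$.

By the addition theorem, Bryan's potential with surface value $P_n^me^{im\phi}$ is
$$
U=\frac{(2n+1)\|P_n^m\|^2}{4\pi P_n^m(w)}\int_0^{2\pi}\frac{d\phi_k}{2\pi}\,P_n(\mathbf k\cdot\mathbf r)\,e^{im\phi_k},\qquad k_z=w, \tag{13}
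$$
where $\|P\|^2=\oint P^2$. Let $\mathbf h=\hat{\boldsymbol\theta}+i\hat{\boldsymbol\phi}$. Equation (1) shows that $\boldsymbol\xi$ is proportional to the same average of $\mathbf h(\mathbf k)P_n'(\mathbf k\cdot\mathbf r)e^{im\phi_k}$. The Cartesian components of $\boldsymbol\xi$ and $\nabla U$ therefore lie in $V_{n-1}$. By (11), integrating an element of $V_{n-1}$ against them amounts to evaluating it on the single surface circle $\mu=w$. The surface values follow from the tangential part of (1):
$$
\boldsymbol\xi\big|_{r=1}=\frac{e^{im\phi}}{2w}\left[\frac{P_+}{w-\mu}\,\mathbf h+\frac{P_-}{w+\mu}\,\bar{\mathbf h}\right]. \tag{14}
$$

We apply this first to the damping rate, $\gamma=\nu\int\partial_j\bar\xi_i(\partial_j\xi_i+\partial_i\xi_j)\big/\!\int|\boldsymbol\xi|^2$. The integral $\int\bar{\boldsymbol\xi}\cdot\nabla^2\boldsymbol\xi$ vanishes [12], since $\nabla^2$ lowers the degree. The dissipation integral thus reduces to $\oint\bar{\boldsymbol\xi}\cdot(\partial_r-1)\boldsymbol\xi$. With $\lambda=n(n+1)$, Eqs. (11) and (12) give
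$$
\frac\gamma\nu=(2n+1)\left[\frac{\int\bar{\boldsymbol\xi}\cdot(\lambda+\nabla_S^2)\boldsymbol\xi}{2\int|\boldsymbol\xi|^2}-2\right].
$$
The ratio of the two integrals equals the ratio of the $\mathbf h$ components of $(\lambda+\nabla_S^2)\boldsymbol\xi$ and $\boldsymbol\xi$ at $\mu=w$. On that component $\nabla_S^2$ acts as
$$
H=\partial_\mu(1-\mu^2)\partial_\mu-\frac{m^2-2m\mu+1}{1-\mu^2},\qquad\text{and}\qquad HP_+=-\lambda P_+ .
$$
Write $P_+/(\mu-w)\propto1+g_1(\mu-w)+g_2(\mu-w)^2+\cdots$. With $s^2=1-w^2$, the equation for $P_+$ gives
$$
g_1=\frac{w}{s^2},\qquad 6s^2g_2=2-\lambda+\frac{8w^2+m^2-2mw+1}{s^2}.
$$
The ratio is therefore
$$
2s^2g_2-2wg_1+\lambda-\frac{m^2-2mw+1}{s^2}=\frac23\left[\lambda-\frac{m^2-2mw}{s^2}\right],
$$
which proves (4).

For the couplings we start from Eqs. (40) and (45)–(47) of [5]. In the spherical limit, $\mathbf r\cdot\boldsymbol\xi=0$ and $\mathbf r\cdot(\boldsymbol\xi_B\cdot\nabla)\boldsymbol\xi_A=-\boldsymbol\xi_A\cdot\boldsymbol\xi_B$ on the surface. The terms containing the gravitational potential then cancel, and integration by parts leaves
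$$
\kappa_{ABC}=-\frac3{2\pi}\sum_{\rm cyclic}\int\xi_A^i\xi_B^j\,\partial_i\partial_jU_C=\frac3{2\pi}\sum_{\rm cyclic}\int\nabla U_C\cdot(\boldsymbol\xi_B\cdot\nabla)\boldsymbol\xi_A . \tag{15}
$$
Each integral is symmetric in its two displacements. Each can be written as $\boldsymbol\xi_A$ or $\nabla U_A$ times a polynomial of degree $n_B+n_C-3$, so it vanishes unless $n_A\le n_B+n_C-2$. Inversion symmetry requires an even sum of degrees. This proves the selection rule.

Now let the third mode be the r-mode. With $\zeta=r\sin\theta\,e^{i\phi}$, it has
$$
U=\frac{\sqrt{105}}{36}\,z\zeta^2,\qquad \boldsymbol\xi=\frac{\sqrt{105}}4\,\zeta\,(\zeta\hat{\mathbf z}-z\nabla\zeta).
$$
Define $\xi^+=\boldsymbol\xi\cdot\nabla\zeta$ and $\partial_+=\nabla\zeta\cdot\nabla$, so that $\partial_+U=w(1+w)\xi^+$ and $\partial_zU=w^2\xi^z$. Placing the derivative on the r-mode in every term of (15) gives
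$$
\begin{aligned}
\kappa=-\frac{\sqrt{105}}{8\pi}\Big\{&3xy\,(I_1+I_2-2I_0)\\
&+\delta_0\big[(3x+3y+2)I_0+(3x-6y+2)I_1+(3y-6x+2)I_2\big]\Big\},
\end{aligned} \tag{16}
$$
where $I_0=\int z\,\xi_A^+\xi_B^+$, $I_1=\int\zeta\,\xi_A^+\xi_B^z$ and $I_2=\int\zeta\,\xi_A^z\xi_B^+$. The first line defines $\hat\kappa$. It is the overlap of the daughters' Reynolds stress with the strain of the r-mode. The Schwarz inequality and (2) give $|I_j|\le C/xy$, so that $|\hat\kappa|\le C$ and $|\kappa-\hat\kappa|\le C|\delta_0|/xy$.

To evaluate the integrals, temporarily take the surface values $U_A=P_N^{M+1}e^{-i(M+1)\phi}$ and $U_B=P_{N-1}^{M-1}e^{i(M-1)\phi}$. We measure integrals in units of $\|P_N^{M+1}\|^2/(2N-1)$ and use the recurrences
$$
\begin{aligned}
(\partial_\theta-j\cot\theta)P_l^j&=P_l^{j+1}, & (\partial_\theta+j\cot\theta)P_l^j&=-(l+j)(l-j+1)P_l^{j-1},\\
P_{l+1}^{j+1}&=\mu P_l^{j+1}-(l+j+1)sP_l^j, & P_{l-1}^{j+1}&=\mu P_l^{j+1}+(l-j)sP_l^j .
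\end{aligned}
$$
Abbreviate $P^j=P_{N-1}^j$, $F=P_N^{M+1}(x)$ and $\mathcal R=\partial_\theta-M\cot\theta$. By (14), $\partial_+U_B=(1+y)F\,g\,e^{iM\phi}$ on the surface, where
$$
\begin{gathered}
g=\frac12\left[\frac{W_1}{\mu-y}+\frac{W_2}{\mu+y}\right],\qquad FW_{1,2}=(1\mp\mu)P^M\pm(M-1)sP^{M-1},\\
F\,\mathcal RW_{1,2}=(1\mp\mu)P^{M+1}\pm MsP^M .
\end{gathered} \tag{17}
$$
Let $J_j$ be $I_j$ with each $\xi^+$ replaced by $\partial_+U$ and each $\xi^z$ by $\partial_zU$. Equations (11)–(13) give, with everything evaluated at $\mu=x$,
$$
J_2=x(1+y)\big[(L+1)sg-x\mathcal Rg\big],\qquad J_0=J_2+(1+y)\mathcal Rg . \tag{18}
$$
The divergence theorem and the last two recurrences give
$$
J_1-J_2=\oint\zeta U_A(\zeta\partial_z-z\partial_+)U_B=-\oint sP_N^{M+1}P^M=1 .
$$
Consequently
$$
T\equiv xy^2(1+x)(I_1+I_2-2I_0)=1+(L+1)\,t_+sg-(xt_++2y)\,\mathcal Rg . \tag{19}
$$

Regard the right side of (19) as a rational function of $y$. It is bounded at infinity. It vanishes at $y=0$, because $F=xP^{M+1}-LsP^M$. Hence $T/y$ is the sum of its polar parts at $y=\pm x$:
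$$
\frac Ty=-\frac{(1+x)sW_1}{t_-^2}+\frac{(L+\frac12)sW_1-(1+x)\mathcal RW_1}{t_-}-\frac{sW_2}{t_+^2}+\frac{\frac12sW_2-\mathcal RW_2}{t_+}. \tag{20}
$$
The frequency condition for mode $A$ is $\partial_\theta P_N^{M+1}=(M+1)F/s$ at $\mu=x$. With the recurrences it fixes all the Legendre functions there:
$$
\frac{P^{M+1}}F=\frac{Nx-M-1}{L+1},\qquad \frac{sP^M}F=-\frac{(1+x)(L+1-Nx)}{L(L+1)},
$$
$$
D(L-1)P^{M-1}=-P^{M+1}-2MxP^M/s .
$$
Substitution in (17) yields
$$
ZsW_{1,2}=-(1+x)E_{1,2},\qquad Z\mathcal RW_1=E_3,\qquad Z\mathcal RW_2=(1+x)E_4,
$$
so that $T=y(1+x)X/Z$. Restoring the normalization (2), with $\|P_N^{M+1}\|^2/\|P^{M-1}\|^2=Z(2N-1)/(2N+1)$, proves (5).

Both threshold laws use the large $N$ form of this coupling. Let $\alpha=M/N$, $w=x$ and $\tau=Nt_-\ne0$ tend to limits. Then
$$
|\hat\kappa|\to\frac{\sqrt{105}\,(1-w^2)}{16\sqrt{(1+\alpha)^3(1-\alpha)}}\left|\frac{(1+w)u}{\tau^2}-\frac{(1+\alpha)u+v}{\tau}\right|, \tag{21}
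$$
where $u$ and $v$ are the limits of $E_1/N^3$ and $E_3/N^4$:
$$
u=(1-\alpha)(1+\alpha-w)^2-\alpha^2(1+\alpha),\qquad v=(1-\alpha^2)\big[w(1+2\alpha-w)-2\alpha(1+\alpha)\big].
$$

To prove (7) we construct, at every scale $N$, a pair with coupling of order unity and detuning $O(N^{-2})$. Write $w=\sin\vartheta$. The function $\sqrt{\cos\vartheta}\,P_n^m$ obeys an oscillator equation in $\vartheta$ with squared wavenumber $(n+\frac12)^2-(m^2-\frac14)\sec^2\vartheta$. Parity fixes its phase at the equator. For $n=N$ or $N-1$, $|m|\le C\sqrt N$ and $|\vartheta|\le\frac12$, the Liouville–Green error bounds [13] reduce the frequency condition to
$$
(n+\tfrac12)\vartheta-\frac{m^2\tan\vartheta}{2N}+\frac{m}{N\cos\vartheta}=\frac{(n-m)\pi}2+j\pi+O(N^{-1}), \tag{22}
$$
with a root for each integer $j$ in range.

Take $N$ and $M$ even. Choose the roots for which the right side is $k\pi$ for mode $B$ and $(k-\frac12)\pi$ for mode $A$, and let $\bar\vartheta$ be their mean. Subtracting and adding the two conditions gives
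$$
\begin{aligned}
N(\vartheta_A-\vartheta_B)&=-\tfrac\pi2-\bar\vartheta+O(N^{-1/2}),\\
2N\bar\vartheta-\frac{M^2}N\tan\bar\vartheta&=(2k-\tfrac12)\pi+O(N^{-1}).
\end{aligned} \tag{23}
$$
Let $\sin\vartheta_0=-1/6$. If the second relation also holds with $\vartheta_0$ in place of $\bar\vartheta$, then $\bar\vartheta-\vartheta_0$ and $\delta_0$ are both $O(N^{-2})$. With $N=2N'$ and $M=2M'$, we therefore need
$$
a_1N'+\tfrac14+a_2M'^2/N',\qquad a_1=2\vartheta_0/\pi,\quad a_2=-\tan\vartheta_0/\pi>0,
$$
to lie within $O(1/N)$ of an integer.

Fix a large integer $N_0$. Dirichlet's theorem gives coprime integers $p,q$ with $1\le q\le N_0$ and $|a_1-p/q|\le1/(qN_0)$. Set $M'=\lceil(12N_0/a_2q)^{1/2}\rceil$, so that $M'^2\le CN_0/q$, and define
$$
\psi(N')=(a_1-p/q)N'+\tfrac14+a_2M'^2/N' .
$$
Between $2N_0$ and $4N_0$ this function changes by at least $3/q-2/q=1/q$. It therefore equals a multiple of $1/q$ at some real $N_1$ in that interval. One of the $q$ integers following $N_1$ makes $N'p/q+\psi(N_1)$ an integer. Since $|\psi'|\le C/(qN_0)$, this $N'$ has the required property.

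For the resulting pair, $\alpha\to0$ and $\tau\to-(\frac\pi2+\vartheta_0)\cos\vartheta_0$. The two terms in (21) then have the same sign, and $|\kappa|\to0.89$. Equations (3) and (4) give
$$
c_{\rm th}^2\le C\,(\nu^2N_0^6+N_0^{-4}).
$$
Choosing $N_0\simeq\nu^{-1/5}$ proves (7). Taking $\sin\vartheta_0=-\frac16-\frac\epsilon2$ instead proves the upper bound in (10).

The statistical results require control of all pairs, including those with unusually weak damping. The function $\chi=\sqrt s\,P_+$ obeys
$$
\partial_\theta^2\chi+Q\chi=0,\qquad Q=(n+\tfrac12)^2-\frac{m^2-2m\mu+\frac34}{s^2}, \tag{24}
$$
and (4) reads $\gamma=\frac13\nu(2n+1)[Q(w)+O(1)]$. We may assume $N$ large in the estimates below. The finitely many remaining pairs all have positive damping, since the undamped $n=2$ modes belong to no pair, and they affect only the constants.

By Sturm comparison, daughter frequencies with the same $(n,m)$ are at least $1/(CN)$ apart. When $\alpha^2\ge\frac12$, $|\chi|$ increases from each pole through the adjacent region $Q<0$, so all zeros lie where $Q>0$. One member of every pair has $|w|>0.156$, and hence $\alpha^2\le0.98$. Thus $L$ and $D$ are both of order $N$. Combining (5) with $|\hat\kappa|\le C$ gives
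$$
|\hat\kappa|\le\frac C{1+N|t_-|},\qquad \sum_{\rm partners}\sigma^{3/2}\le C\quad\text{for each daughter}. \tag{25}
$$
A daughter therefore has only a bounded number of strongly coupled partners, and a typical coupling is $O(1/N)$. This is where the counting of [7] fails for the incompressible star.

Next put $G=\gamma/(\nu N^3)\le C$. If $\alpha^2\le\frac12$ or $|w|\le0.1$, then $G$ is also bounded below. Otherwise $|\partial_\theta Q|$ is of order $N^2$ between $\mu=w$ and the turning point on the same side of the equator. By Sturm comparison, the angular distance $\Delta$ from that point to the $k$th zero satisfies $\Delta\,(CN^2\Delta)^{1/2}\ge(k-\frac12)\pi$. Hence $G\ge(k/N)^{2/3}/C$, and summing over $k$ and $m$ gives
$$
\sum_{\text{daughters at given }N}G^{-5/4}\le CN^2 . \tag{26}
$$
For small $\rho$, the terms with $G<\rho$ contribute at most $C\rho^{1/4}N^2$.

By (3), a pair is unstable at amplitude $c$ exactly when $|\delta|<b$, where
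$$
b=(\gamma_A+\gamma_B)\left(\frac{\sigma^2c^2}{\gamma_A\gamma_B}-1\right)_+^{1/2}.
$$
This has probability at most $2b\max f$. Now $b\le2\sigma c\,(\gamma_{\max}/\gamma_{\min})^{1/2}$, and $b=0$ unless $\sigma c/\sqrt{\gamma_A\gamma_B}>1$. We may therefore multiply the bound by the power $1/2$ or $5/4$ of the latter ratio. With $N_*=(c/\nu)^{1/3}$, and $G$ referring to the less damped daughter,
$$
b\le Cc\,\sigma^{3/2}G^{-5/4}\min\big[(N_*/N)^{3/2},\,(N_*/N)^{15/4}\big].
$$
Summing over partners with (25), over daughters with (26), and then over $N$, we obtain
$$
{\rm Prob}(c_{\rm th}<c)\le\langle\mathcal N\rangle\le CcN_*^3=Cc^2/\nu . \tag{27}
$$
Apply this to a common offset, with $f>0$ on $(-\eta,\eta)$, at $\nu=2^{-j}$ and $c=3\cdot2^{-j/2}/j$. The probabilities are summable and $c_{\rm th}$ is nondecreasing in $\nu$. The Borel–Cantelli lemma then gives the lower bound in (10).

To find the coefficient in (8), set $c=a\sqrt\nu$ and retain only the pairs with
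$$
\rho\le N/N_*\le1/\rho,\qquad G\ge\rho,\qquad N|t_-|\le1/\rho. \tag{28}
$$
The estimates just made show that all other pairs contribute at most $C\rho^{1/4}a^2$ to $\langle\mathcal N\rangle$. We may therefore take $\nu\to0$ first and $\rho\to0$ afterwards.

For the retained pairs, (24) shows that $P_+$ is locally sinusoidal in $\mu$ with wavenumber $NK$, where
$$
K=\frac{\sqrt{1-w^2-\alpha^2}}{1-w^2}.
$$
The frequencies $x$ thus have density $NK/\pi$. Both damping rates are asymptotic to $\gamma=\frac23\nu N^3(1-w^2)K^2$.

The partner frequencies $y$ are the zeros of $W_1$, whose logarithmic derivative at $\mu=x$ is $E_3/[(1+x)E_1]-Mx/(1-x^2)$. The limiting values of $\tau$ are therefore the roots of
$$
K\cot K\tau=\beta\equiv\frac v{(1+w)u}-\frac{\alpha w}{1-w^2}.
$$
The curve $u=0$ can be ignored, since it has measure zero and $\hat\kappa$ is bounded. The partial fraction expansion of the cotangent gives
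$$
\sum\tau^{-2}=K^2+\beta^2,\qquad \sum\tau^{-3}=\beta(K^2+\beta^2),\qquad \sum\tau^{-4}=(\beta^2+\tfrac13K^2)(K^2+\beta^2).
$$
We insert these in the square of (21) and use the polynomial identity
$$
(1-w^2-\alpha^2)u^2+[(1-w)v-\alpha wu]^2=(1+\alpha)^3(1-\alpha)(1-w)^4 .
$$
The outcome is a sum rule for the limiting couplings of one daughter to all its partners:
$$
\sum\hat\kappa^2=\frac{105}{256}(1-w)^2\left[(1-w+\alpha)^2+\frac{1-w^2-\alpha^2}3\right]. \tag{29}
$$

The mean count over (28) is a Riemann sum of a bounded, almost everywhere continuous function of $(N/N_*,\alpha,w)$. On taking the two limits it becomes
$$
\int dw\,f(-2w-\tfrac13)\int d\alpha\int dN\,\frac{N^2K}\pi\sum4\,(\sigma^2c^2-\gamma^2)_+^{1/2}.
$$
Changing variable from $N$ to $\gamma$ reduces this to
$$
\frac{c^2}{2\nu}\int dw\,f(-2w-\tfrac13)\int_{\alpha^2<1-w^2}\frac{4w^2\sum\hat\kappa^2}{\sqrt{1-w^2-\alpha^2}}\,d\alpha .
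$$
With this weight, the bracket in (29) integrates to $\pi(1-w)(5-w)/3$, which proves (8).

For independent mode shifts we use the following theorem [14]. Suppose that each of finitely many events is independent of the family of events outside a specified neighborhood of it. Then the probability that none occurs differs from $e^{-\langle\mathcal N\rangle}$ by at most $\sum p_ip_j+\sum_{i\ne j}p_{ij}$. Here $p_i$ and $p_{ij}$ are the single and joint probabilities, and the sums run over neighbors.

There are $O(N_*^3)=O(1/c)$ pairs in (28). Each has $p_i=O(c)$ and shares a mode with a bounded number of others. Conditioning on the shift of the shared mode gives $p_{ij}=O(c^2)$. The error is thus $O(c)$, and letting $\rho\to0$ proves (9).

For small shifts, the median of (9) is $c_{\rm th}\simeq2.66\sqrt\nu$. The following numbers use the limiting laws at finite $\nu$, so they are leading order estimates.

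The star simulated in [4], at $5\times10^7\,$K, has $\nu\simeq5.5\times10^{-11}$ with the viscosity of [5]. Its median threshold is $2\times10^{-5}$. On average about 26 pairs are unstable at amplitude $1.2\times10^{-4}$, where the truncated network has only reached its second pair. At $10^9\,$K the median falls to $1\times10^{-6}$, while the truncated network stays at $1.6\times10^{-5}$.

The impermeable crust example of [7], in which damping grows as $n^3$, has $\nu\simeq2\times10^{-12}$. Our median is $3.7\times10^{-6}$, against their $1.3\times10^{-6}/\kappa_D$. For $\kappa_D=1$ this is nearly an order of magnitude in gravitational wave torque. The discrepancy grows as $\nu$ decreases: by (27), a threshold below any fixed multiple of $\nu^{4/7}$ has probability $O(\nu^{1/7})$.

These results concern the three mode threshold (3). We have not proved that the nonlinear network saturates there. That identification rests on the simulations of [4,6], and a single pair can halt the growth only if its damping exceeds the driving [3]. For strictly unshifted frequencies we have proved the bound (7) but not the exponent $1/2$. Compressibility and a crust would change both the couplings and the damping rates.

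In summary, the resonant couplings of the r-mode in an incompressible star are given at every degree by the algebraic formula (5). With all degrees included, the lowest parametric threshold tends to zero with the viscosity, at least as fast as $\nu^{2/5}$. With small independent frequency shifts it follows the distribution (9), with median close to $2.66\,\nu^{1/2}$ and no adjustable coupling constant.

---

[1] N. Andersson, Astrophys. J. **502**, 708 (1998); J. L. Friedman and S. M. Morsink, Astrophys. J. **502**, 714 (1998).

[2] A. K. Schenk, P. Arras, É. É. Flanagan, S. A. Teukolsky and I. Wasserman, Phys. Rev. D **65**, 024001 (2002).

[3] P. Arras, É. É. Flanagan, S. M. Morsink, A. K. Schenk, S. A. Teukolsky and I. Wasserman, Astrophys. J. **591**, 1129 (2003).

[4] J. Brink, S. A. Teukolsky and I. Wasserman, Phys. Rev. D **70**, 121501 (2004), gr-qc/0406085.

[5] J. Brink, S. A. Teukolsky and I. Wasserman, Phys. Rev. D **70**, 124017 (2004), gr-qc/0409048.

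[6] J. Brink, S. A. Teukolsky and I. Wasserman, Phys. Rev. D **71**, 064029 (2005), gr-qc/0410072.

[7] R. Bondarescu and I. Wasserman, Astrophys. J. **778**, 9 (2013), arXiv:1305.2335.

[8] P. Kumar and J. Goodman, Astrophys. J. **466**, 946 (1996); Y. Wu and P. Goldreich, Astrophys. J. **546**, 469 (2001).

[9] G. H. Bryan, Phil. Trans. R. Soc. London A **180**, 187 (1889); L. Lindblom and J. R. Ipser, Phys. Rev. D **59**, 044009 (1999).

[10] C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed. (Cambridge University Press, 2014), Sec. 5.2.

[11] Y. Colin de Verdière and J. Vidal, arXiv:2305.01369.

[12] K. Zhang, P. Earnshaw, X. Liao and F. H. Busse, J. Fluid Mech. **437**, 103 (2001).

[13] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.

[14] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989), Theorem 1.
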